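\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{\mathfrak B}
\newcommand\K{\mathcal K}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$\par\medskip}
\newcommand\pf[1]{\noindent{\bf #1.}}
\renewcommand\Re{{\rm Re}\,}
\let\phi=\varphi

\title{Comparing the compactness of composition operators on Hardy-Orlicz and Bergman-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza found a composition operator which is compact on a Hardy-Orlicz space $H^\Psi$ and not on the Bergman-Orlicz space $\B^\Psi$. We determine all the Orlicz functions, and all the symbols, for which this occurs. More generally, we give a necessary and sufficient condition for compactness to pass from any Hardy-Orlicz or standard weighted Bergman-Orlicz space to any other one. We show that the sets of weights for which a composition operator can be compact are exactly the $F_{\sigma\delta}$ sets, and that the Julia-Carath\'eodory type condition does not imply compactness on $\B^\Psi$ in general. The proofs rest on the construction of univalent and of inner symbols with prescribed Carleson functions.}

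\section{Introduction and notation}

\subsection{Introduction}

Every analytic self-map $\phi$ of the unit disk defines a bounded operator $C_\phi f=f\circ\phi$ on the Hardy and Bergman spaces. For the classical spaces, with $p<\infty$, its compactness depends on the space in a simple way (\cite{MS}). It is compact on a standard weighted Bergman space $\B^p_\alpha$ if and only if $(1-|z|)/(1-|\phi(z)|)\to0$ as $|z|\to1$, whatever $p$ and $\alpha$, and compactness on $H^p$ is a strictly stronger property.

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza discovered that this picture breaks down for Orlicz spaces. They constructed a symbol $\phi$ and an Orlicz function $\Psi$ such that $C_\phi$ is compact on $H^\Psi$ but not on $\B^\Psi$ (\cite{Berg}, Theorem~4.2). To describe what is known in the positive direction, put, for $A,x\ge1$:
\begin{equation}\label{RM}
R_A(x)=\frac{\Psi[A\Psi^{-1}(x)]}{x}\,,\qquad M_A(x)=\sup_{1\le y\le x}R_A(y)\,.
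\end{equation}
By \cite{Berg}, Proposition~4.1, compactness does pass from $H^\Psi$ to $\B^\Psi$ if
\begin{equation}\label{old}
\forall A\ \exists B:\qquad R_A(x^2)\le[R_B(x)]^2\quad\text{for $x$ large enough}.
\end{equation}
The same paper asks whether the necessary condition
\begin{equation}\label{JC}
\lim_{|z|\to1}\frac{\Psi^{-1}\big[(1-|\phi(z)|)^{-\gamma}\big]}{\Psi^{-1}\big[(1-|z|)^{-\gamma}\big]}=0\,,
\end{equation}
with $\gamma=2$, can fail to be sufficient for compactness on $\B^\Psi$ (after Corollary~3.12, and in its final remarks). Sufficiency was later obtained under the regularity condition $\nabla_0$ (\cite{Li}, \S~4.1; \cite{Ch} for $\B^\Psi_\alpha$, with $\gamma=\alpha+2$). Charpentier \cite{Ch} also showed that compactness on $\B^\Psi_\alpha$ does not depend on $\alpha$ when $\Psi$ satisfies the fast growth condition $\Delta^2$. Recent work on linear combinations (\cite{LWZ}) also makes growth assumptions on $\Psi$. To our knowledge, only sufficient conditions on $\Psi$ were available in each of these three problems.

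We solve the three problems for arbitrary Orlicz functions. In particular, \emph{every composition operator compact on $H^\Psi$ is compact on $\B^\Psi$ if and only if}
\begin{equation}\label{new}
\forall A\ \exists B:\qquad M_A(x^2)\le[M_B(x)]^2\quad\text{for $x$ large enough}.
\end{equation}
This condition is strictly weaker than \eqref{old}. It is a special case of our main result, Theorem~\ref{main}, which compares any two spaces of the scale, with different weights and different Orlicz functions.

In Section~\ref{S2}, we restate the known compactness criterion in terms of $M_A$, and we prove inequalities between the Carleson functions of different orders of a symbol (Theorem~\ref{ineq}).

In Section~\ref{S3}, we show that these inequalities are sharp for every possible rate of decay. Univalent symbols reach one extreme and singular inner functions reach the other (Theorem~\ref{real}).

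In Section~\ref{S4}, we prove the main result. We also characterize the Orlicz functions for which \eqref{JC} is sufficient (Theorem~\ref{modulus}), and those for which compactness does not depend on the weight (Corollary~\ref{dicho}).

In Section~\ref{S5}, we fix the symbol and let $\Psi$ vary. Theorem~\ref{symbols} describes the symbols which can serve in the example of \cite{Berg}. Theorem~\ref{weights} shows that, with $\B^\Psi_{-1}=H^\Psi$, the set of $\alpha\ge-1$ for which $C_\phi$ is compact on $\B^\Psi_\alpha$ can be any $F_{\sigma\delta}$ set, and nothing else. The theorem of \cite{Berg} is the statement that this set can contain $-1$ without containing $0$. We end with examples, the first of which answers the question on \eqref{JC}.

\subsection{Notation}

A \emph{symbol} is an analytic self-map of the unit disk $\D$; on the circle $\T$, it stands for its radial limit. An \emph{Orlicz function} is an increasing convex function $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $\Psi(x)/x\to\infty$. We write $M_A^\Psi$ for the function \eqref{RM} when $\Psi$ has to be specified.

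Let $m_1$ be the normalized Lebesgue measure on $\T$ and, for $\gamma>1$, let $dm_\gamma=(\gamma-1)(1-|z|^2)^{\gamma-2}\,dx\,dy/\pi$ on $\D$. One has
\begin{equation}\label{annulus}
u^{\gamma-1}\le m_\gamma(\{1-|z|\le u\})\le(2u)^{\gamma-1},\qquad0<u\le1.
\end{equation}
We denote by $X_1^\Psi=H^\Psi$ the space of $f\in H^1$ with boundary values in $L^\Psi(m_1)$. For $\gamma>1$, $X^\Psi_\gamma=\B^\Psi_{\gamma-2}$ is the space of analytic functions in $L^\Psi(m_\gamma)$; thus $X_2^\Psi=\B^\Psi$. The set of symbols $\phi$ such that $C_\phi$ is compact on $X^\Psi_\gamma$ is denoted by $\K^\Psi_\gamma$.

The \emph{Carleson function of order $\gamma$} of $\phi$ and its normalized version are
\[
\rho_{\phi,\gamma}(h)=\sup_{\xi\in\T}m_\gamma(\{|\phi-\xi|<h\})\,,\qquad\theta_{\phi,\gamma}(h)=h^{-\gamma}\rho_{\phi,\gamma}(h)\,.
\]
We also use
\[
\sigma_\phi(h)=\sup\{1-|z|\,;\ z\in\D,\ 1-|\phi(z)|<h\}\,.
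\]
We agree that $\sup\emptyset=0$, $\Psi^{-1}(1/0)=\infty$ and $0^0=1$.

For non-negative functions of a small $h>0$, we write $f\preceq g$ if there is $C\ge1$ such that $f(h)\le Cg(Ch)$ for $h$ small enough, and $f\approx g$ if $f\preceq g\preceq f$. We call $f$ \emph{almost increasing} if, for some $C\ge1$ and $h_0>0$, one has $f(t)\le Cf(h)$ whenever $0<t\le h\le h_0$. Constants may depend on the symbol and on the orders, but never on $h$ or $\xi$.

\section{Carleson functions}\label{S2}

\subsection{The compactness criterion}

We rely on the following theorem. For $\gamma=1$ it is in \cite{Mem}, Theorems~4.18 and~4.19; for $\gamma=2$, in \cite{Berg}, Theorems~3.1 and~3.2; and for all $\gamma>1$, in \cite{LQR}, Theorems~1.1 and~4.2.

\begin{theorem}[\cite{Mem}, \cite{Berg}, \cite{LQR}]\label{known}
For every symbol $\phi$ and every $\gamma\ge1$, the function $\theta_{\phi,\gamma}$ is almost increasing. For every Orlicz function $\Psi$, one has $\phi\in\K^\Psi_\gamma$ if and only if
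\[
\lim_{h\to0}\frac{\Psi^{-1}(h^{-\gamma})}{\Psi^{-1}\big(1/\rho_{\phi,\gamma}(h)\big)}=0\,.
\]
\end{theorem}

These papers use rectangular windows. This only changes $\rho_{\phi,\gamma}$ up to $\approx$, which affects neither assertion.

The function $M_A(x)$ is non-decreasing in $A$ and in $x$. For $C\ge1$, convexity gives $\Psi(Cs)\ge C\Psi(s)$ and $\Psi^{-1}(Cy)\le C\Psi^{-1}(y)$. Hence:
\begin{equation}\label{M}
M_A\ge R_A\ge A,\quad R_{CA}\ge CR_A,\quad M_{CA}\ge CM_A,\quad M_A(Cx)\le M_{CA}(x).
\end{equation}
For the last inequality, compare $R_A(y)$ with $R_{CA}(\max(1,y/C))$.

We say that $\theta\ge0$ is \emph{$(\Psi,\gamma)$-small} if, for every $A\ge1$,
\[
\theta(h)\le1/M_A^\Psi(h^{-\gamma})\quad\text{for $h$ small enough}.
\]
Such a function tends to $0$ at $0$.

\begin{lemma}\label{small}
1) If $\tilde\theta\preceq\theta$ and $\theta$ is $(\Psi,\gamma)$-small, so is $\tilde\theta$.

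2) An almost increasing function $\theta$ is $(\Psi,\gamma)$-small if and only if
\begin{equation}\label{lim}
\lim_{h\to0}\frac{\Psi^{-1}(h^{-\gamma})}{\Psi^{-1}\big(h^{-\gamma}/\theta(h)\big)}=0\,.
\end{equation}
\end{lemma}

\pf{Proof} 1) By \eqref{M}, $M_{A'}((Ch)^{-\gamma})\ge CM_A(h^{-\gamma})$ for $A'=C^{\gamma+1}A$, and the assertion follows.

2) Condition \eqref{lim} means that, for every $A$, one has $\theta(h)\le1/R_A(h^{-\gamma})$ for small $h$. It therefore holds if $\theta$ is small. Conversely, assume \eqref{lim}, so that $\theta(h)\to0$. Let $C$ and $h_0$ be as in the definition of an almost increasing function. Fix $A$, and choose $h_1\le\min(h_0,1)$ such that $\theta(t)\le1/R_{CA}(t^{-\gamma})$ for $t\le h_1$. If $h\le t\le h_1$, then $\theta(h)\le C\theta(t)\le1/R_A(t^{-\gamma})$. If $h_1\le t\le1$, then $\theta(h)\le1/M_A(h_1^{-\gamma})\le1/R_A(t^{-\gamma})$ as soon as $h$ is small enough. Take the infimum over $t\in[h,1]$. \qed

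\begin{proposition}\label{crit}
1) One has $\phi\in\K_\gamma^\Psi$ if and only if $\theta_{\phi,\gamma}$ is $(\Psi,\gamma)$-small.

2) Condition \eqref{JC} holds if and only if $(\sigma_\phi(h)/h)^\gamma$ is $(\Psi,\gamma)$-small.
\end{proposition}

\pf{Proof} 1) Combine Theorem~\ref{known} and Lemma~\ref{small}.

2) We first check that $\sigma_\phi(h)/h$ is almost increasing. For $z'$ on the segment $[0,z]$, the Schwarz-Pick lemma gives
\[
\frac{1+|\phi(z)|}{1-|\phi(z)|}\le\frac{1+|\phi(z')|}{1-|\phi(z')|}\cdot\frac{1+|z|}{1-|z|}\cdot\frac{1-|z'|}{1+|z'|}\,,
\]
and so
\[
\frac{1-|\phi(z')|}{1-|z'|}\le4\,\frac{1-|\phi(z)|}{1-|z|}\,\cdot
\]
Let $h\le1-|\phi(0)|$, $\eps\le1/4$, and $1-|\phi(z)|<\eps h$. Taking $z'=0$ shows that $1-|z|<4\eps$. We may thus take $z'$ with $1-|z'|=(1-|z|)/4\eps$, and then $1-|\phi(z')|<h$. Hence $\sigma_\phi(\eps h)\le4\eps\,\sigma_\phi(h)$. This is also true for $1/4\le\eps\le1$, since $\sigma_\phi$ is non-decreasing.

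By Lemma~\ref{small}, it remains to see that \eqref{JC} is equivalent to
\begin{equation}\label{JC2}
\lim_{h\to0}\Psi^{-1}(h^{-\gamma})\big/\Psi^{-1}\big(\sigma_\phi(h)^{-\gamma}\big)=0\,.
\end{equation}
If $1-|\phi(z)|<h$, then $\Psi^{-1}(h^{-\gamma})\le\Psi^{-1}[(1-|\phi(z)|)^{-\gamma}]$, and $|z|\to1$ uniformly as $h\to0$. So \eqref{JC} implies \eqref{JC2}. Conversely, suppose that the quotient in \eqref{JC2} is $\le\eps$ for $h\le h_1$. If $1-|\phi(z)|<h_1$, letting $h$ decrease to $1-|\phi(z)|$ shows that the quotient in \eqref{JC} is $\le\eps$. For the other $z$, its numerator is bounded, while its denominator tends to infinity as $|z|\to1$. \qed

\subsection{Comparison of the orders}

For $\beta,\gamma\ge1$, we set
\begin{equation}\label{kappa}
\kappa(\beta,\gamma)=\frac\gamma\beta\quad\text{if }\gamma\ge\beta\,,\qquad\kappa(\beta,\gamma)=\frac{\gamma-1}{\beta-1}\quad\text{if }\gamma<\beta\,.
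\end{equation}

\begin{theorem}\label{ineq}
For every symbol $\phi$ and all $\beta,\gamma\ge1$, one has
\begin{gather}
\sigma_\phi(h)^\gamma\preceq\rho_{\phi,\gamma}(h)\preceq h\,\sigma_\phi(h)^{\gamma-1}\,,\label{I1}\\
\theta_{\phi,\gamma}\preceq(\theta_{\phi,\beta})^{\kappa(\beta,\gamma)}\,.\label{I2}
\end{gather}
\end{theorem}

For $\beta=1$ and $\gamma=2$, \eqref{I2} was obtained in \cite{Berg} through Nevanlinna counting functions. The idea of the upper bound in \eqref{I1} appears in \cite{Li}, \S~4.1. We give a direct proof of all these inequalities.
\medskip

\pf{Proof} Fix $\xi\in\T$ and $h>0$. Let $E=\{z\in\D\,;\ |\phi(z)-\xi|<h\}$ and, for $0<r\le1$, $E_r=\{\zeta\in\T\,;\ |\phi(r\zeta)-\xi|<h\}$. The function
\[
U=\Re\frac{h}{h+1-\bar\xi\phi}
\]
is harmonic, and $0<U\le\min(1,h/|\phi-\xi|)$. Moreover $U\ge1/2$ wherever $|\phi-\xi|<h$. The mean value property gives
\begin{equation}\label{slice1}
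m_1(E_r)\le2U(0)\le Ch\,.
\end{equation}
Let $V$ be the Poisson integral of the indicator function of $\{\zeta\in\T\,;\ |\phi(\zeta)-\xi|<4h\}$. Comparing boundary values, we get $U\le1/4+V$, so $V\ge1/4$ on $E$. Since $V(0)\le\rho_{\phi,1}(4h)$ and $V(z)\le2V(0)/(1-|z|)$, it follows that
\begin{equation}\label{slice2}
m_1(E_r)\le4\rho_{\phi,1}(4h)\quad(r<1),\qquad1-|z|\le8\rho_{\phi,1}(4h)\quad(z\in E).
\end{equation}
If $z\in E$, Harnack's inequality gives $U\ge1/6$, hence $|\phi-\xi|\le6h$, on the disk of center $z$ and radius $(1-|z|)/2$. For $\gamma>1$, the $m_\gamma$-measure of this disk is at least $c(1-|z|)^\gamma$. Now every $z$ with $1-|\phi(z)|<h$ belongs to $E$ for a suitable $\xi$. Using \eqref{slice2} when $\gamma=1$, we obtain, for all $\gamma\ge1$:
\begin{equation}\label{depth}
\sigma_\phi(h)^\gamma\le C\rho_{\phi,\gamma}(8h)\,.
\end{equation}
On the other hand, $E\subseteq\{1-|z|\le\sigma_\phi(h)\}$. Integrating \eqref{slice1} in polar coordinates and using \eqref{annulus} gives $\rho_{\phi,\gamma}(h)\le Ch\,\sigma_\phi(h)^{\gamma-1}$. This proves \eqref{I1}.

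Let $\gamma>\beta$. We have
\[
\rho_{\phi,\gamma}(h)\le C\,\sigma_\phi(h)^{\gamma-\beta}\rho_{\phi,\beta}(4h)\,.
\]
For $\beta>1$, this comes from comparing the densities of $m_\gamma$ and $m_\beta$ on $E$; for $\beta=1$, from integrating \eqref{slice2}. By \eqref{depth} at the order $\beta$, we get $\rho_{\phi,\gamma}(h)\le C\rho_{\phi,\beta}(8h)^{\gamma/\beta}$, which is \eqref{I2}.

Let $\gamma<\beta$. If $\gamma=1$, \eqref{I2} is \eqref{slice1} with $r=1$. If $\gamma>1$, we split $E$ according to whether $1-|z|\le u$ or not, and get, for every $u>0$:
\[
\rho_{\phi,\gamma}(h)\le Ch\,u^{\gamma-1}+u^{\gamma-\beta}\rho_{\phi,\beta}(h)\,.
\]
Choose $u$ with $u^{\beta-1}=\rho_{\phi,\beta}(h)/h$, or let $u\to0$ if this number is $0$. This gives \eqref{I2}. \qed

\section{Symbols with prescribed Carleson functions}\label{S3}

Both ends of \eqref{I1} are attained, at all scales and for all orders at once.

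\begin{theorem}\label{real}
Let $\sigma\colon(0,1)\to(0,\infty)$ be such that $\sigma(h)/h$ is non-decreasing and tends to $0$ at $0$. There exist a univalent symbol $\phi$ and a singular inner function $I$ such that $\sigma_\phi\approx\sigma_I\approx\sigma$ and, for every $\gamma\ge1$:
\[
\rho_{\phi,\gamma}(h)\approx\sigma(h)^\gamma\,,\qquad\rho_{I,\gamma}(h)\approx h\,\sigma(h)^{\gamma-1}\,.
\]
\end{theorem}

The closest earlier constructions are the cusp map of \cite{Berg}, Theorem~4.3, which has one particular rate, and the slow Blaschke products of \cite{Rev}, Theorem~3.1, whose modulus tends to $1$ as slowly as desired. What we need here are matching upper and lower bounds.

\subsection{Discretization}

We use a standard device of interpolation theory for quasi-concave functions (see \cite{BK}). Let $d(h)=h/\sigma(h)$ and let $e_j$ be the integer part of $\log_2d(2^{-j})$. The sequence $(e_j)$ is non-decreasing and tends to infinity. Take $j_0\ge2$ with $e_{j_0}\ge1$, and let $j_{k+1}$ be the least $j>j_k$ such that $e_j>e_{j_k}$. Put
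\[
a_k=2^{-j_k},\qquad d_k=2^{e_{j_k}},\qquad n_k=d_k/a_k\,.
\]
Then $n_k$ is an integer, $a_{k+1}\le a_k/2$, $d_{k+1}\ge2d_k$, and $\sum a_k\le1/2$.

In the rest of this section, $0<h\le a_0$, and $k$ is the index such that $a_{k+1}<h\le a_k$. We set
\[
\tau(h)=h/d_k\,.
\]
If $2^{-j-1}<h\le2^{-j}$, then $j_k\le j<j_{k+1}$, so $d(h)\ge d(2^{-j})\ge d_k$ and $d(2h)\le d(2^{-j})<2d_k$. Therefore $\sigma(h)\le\tau(h)\le\sigma(2h)$, and $\tau\approx\sigma$.

We have $d_j\tau(h)\le2^{j-k}h$ for $j\le k$, and $a_j\le2^{k+1-j}h$ for $j>k$. Hence, for $q>0$:
\begin{equation}\label{sum}
\sum_{j\ge0}\big[\min\big(a_j,d_j\tau(h)\big)\big]^q\le\frac{2h^q}{1-2^{-q}}\,\cdot
\end{equation}

\subsection{The univalent symbol}

For $\Re s\ge0$ and $z\in\overline\D$, we define
\[
F(s)=\sum_{j\ge0}a_j\,\frac{n_js}{1+n_js}\,,\qquad\phi(z)=\frac1{1+F(1-z)}\,\cdot
\]
The $j$-th term of $F$ has modulus at most $\min(a_j,d_j|s|)$ and real part at least $a_j\big(\frac{n_j|s|}{1+n_j|s|}\big)^2$. So $|F|\le1/2$, and $\phi$ is a symbol, continuous on $\overline\D$, such that
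\begin{equation}\label{modphi}
\tfrac12\,\Re F(1-z)\le1-|\phi(z)|\le|F(1-z)|\,.
\end{equation}

The univalence of such functions $F$ in the right half-plane is classical. Indeed, for distinct $s,s'$ with positive real parts,
\begin{equation}\label{quot}
\frac{F(s)-F(s')}{s-s'}=\sum_{j\ge0}\frac{d_j}{(1+n_js)(1+n_js')}\,\cdot
\end{equation}
Since $\arg(1+n_js)$ lies between $0$ and $\arg s$, all the terms lie in one sector of opening $|\arg s|+|\arg s'|<\pi$, and their sum is not $0$. Thus $\phi$ is univalent.

For $z=1-\tau(h)$, \eqref{sum} and \eqref{modphi} give $1-|\phi(z)|\le4h$. Hence $\sigma_\phi(5h)\ge\tau(h)$.

Next, let $\xi\in\T$ and $Z=\{\zeta\in\T\,;\ |\phi(\zeta)-\xi|<h/32\}$. If $n_k|1-\zeta|\ge1/3$, then $\Re F(1-\zeta)\ge a_k/16\ge h/16$, and $\zeta\notin Z$ by \eqref{modphi}. So if $\zeta,\zeta'\in Z$, the points $s=1-\zeta$ and $s'=1-\zeta'$ satisfy $n_j|s|<1/3$ and $n_j|s'|<1/3$ for all $j\le k$. The terms of index $j\le k$ in \eqref{quot} then have argument in $(-\pi/3,\pi/3)$ and modulus at least $9d_j/16$. Writing $F_k$ for the sum of the terms of $F$ of index $j\le k$, we get
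\[
\frac{d_k}4\,|s-s'|\le|F_k(s)-F_k(s')|\le\frac94\,|\phi(\zeta)-\phi(\zeta')|+2\sum_{j>k}a_j\le5h\,.
\]
Thus $Z$ has diameter at most $20\,\tau(h)$, and $\rho_{\phi,1}(h/32)\le C\tau(h)$.

With Theorem~\ref{ineq}, these two estimates give
\[
\sigma^\gamma\preceq\sigma_\phi^\gamma\preceq\rho_{\phi,\gamma}\preceq(\rho_{\phi,1})^\gamma\preceq\sigma^\gamma\,,
\]
which proves the assertions on $\phi$.

\subsection{The inner symbol}

We define
\[
G(z)=\sum_{j\ge0}a_j\,\frac{1+z^{n_j}}{1-z^{n_j}}\,,\qquad I=\e^{-G}.
\]
The function $G$ is the Herglotz integral of a finite positive measure carried by roots of unity, so $I$ is a singular inner function.

If $1-|z|\ge\tau(h)$, then $|z|^{n_k}\le\e^{-h/a_k}\le1-h/(2a_k)$. Hence
\[
\Re G(z)\ge a_k\,\frac{1-|z|^{n_k}}{1+|z|^{n_k}}\ge\frac h4\,,
\]
and $1-|I(z)|\ge h/8$. Therefore $\sigma_I(h/8)\le\tau(h)$, and \eqref{I1} gives $\rho_{I,\gamma}(h)\preceq h\,\sigma(h)^{\gamma-1}$.

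For the reverse inequalities, let $\zeta\in\T$ and $1-\tau(h)\le r<1$. Since $|1-r^n\zeta^n|\ge|1-\zeta^n|/2$ and $1-r^{2n}\le2\min(1,n\tau(h))$, we have
\[
1-|I(r\zeta)|\le\Re G(r\zeta)\le Q(\zeta):=8\sum_{j\ge0}\frac{\min\big(a_j,d_j\tau(h)\big)}{|1-\zeta^{n_j}|^2}\,\cdot
\]
The integral $\int_\T|1-\zeta^n|^{-1/2}\,dm_1$ is finite and does not depend on $n$. By the subadditivity of $t^{1/4}$ and \eqref{sum} with $q=1/4$, we get $\int_\T Q^{1/4}\,dm_1\le Ch^{1/4}$. So there is a numerical constant $K$ such that $m_1(\{Q<Kh\})\ge1/2$. It follows that $\sigma_I(Kh)\ge\tau(h)$ and, by \eqref{annulus}, that
\[
m_\gamma(\{1-|I|<Kh\})\ge\tfrac12\,\tau(h)^{\gamma-1}
\]
for $\gamma>1$. This also holds for $\gamma=1$, because $I$ is inner. For small $h$, the annulus $\{1-Kh<|w|\le1\}$ is covered by at most $C/h$ disks of radius $2Kh$ centered on $\T$. Hence $\rho_{I,\gamma}(2Kh)\ge c\,h\,\tau(h)^{\gamma-1}$, and Theorem~\ref{real} is proved. \qed

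\section{Comparison of the compactness on two spaces}\label{S4}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Phi$ and $\Psi$ be Orlicz functions, $\beta,\gamma\ge1$, and let $\kappa=\kappa(\beta,\gamma)$ be given by \eqref{kappa}. Every composition operator compact on $X^\Phi_\beta$ is compact on $X^\Psi_\gamma$ if and only if
\begin{equation}\label{cond}
\forall A\ \exists B:\qquad M_A^\Psi(x^\gamma)\le\big[M_B^\Phi(x^\beta)\big]^\kappa\quad\text{for $x$ large enough}.
\end{equation}
When \eqref{cond} fails, there is a symbol in $\K^\Phi_\beta\setminus\K^\Psi_\gamma$ which is univalent if $\gamma\ge\beta$, and inner if $\gamma<\beta$.
\end{theorem}

For $\Phi=\Psi$, $\beta=1$ and $\gamma=2$, this is the characterization \eqref{new}. For $\gamma=1<\beta$, one has $\kappa=0$ and \eqref{cond} never holds. So, whatever $\Phi$ and $\Psi$, some composition operator is compact on $\B^\Phi$ and not on $H^\Psi$; that case can also be deduced from the slow Blaschke products of \cite{Rev}, as suggested in \cite{Berg}.

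In the following lemma, $\kappa\ge0$ is arbitrary.

\begin{lemma}\label{diag}
If \eqref{cond} holds, then $\theta^\kappa$ is $(\Psi,\gamma)$-small for every $(\Phi,\beta)$-small function $\theta$. If it fails, there is a positive non-decreasing function $\theta$ on $(0,1)$ which is $(\Phi,\beta)$-small and such that $\theta^\kappa$ is not $(\Psi,\gamma)$-small.
\end{lemma}

\pf{Proof} The first assertion follows from the definitions. If \eqref{cond} fails, there are $A\ge1$ and $1=h_0>h_1>h_2>\cdots$, with $h_n\to0$, such that $M^\Psi_A(h_n^{-\gamma})>[M_n^\Phi(h_n^{-\beta})]^\kappa$ for all $n\ge1$. Set
\[
\theta(h)=1/M_n^\Phi(h_n^{-\beta})\qquad\text{for }h_n\le h<h_{n-1}\,.
\]
This function is non-decreasing. On the $n$-th interval, it is at most $1/M_B^\Phi(h^{-\beta})$ as soon as $n\ge B$, so it is $(\Phi,\beta)$-small. But $\theta(h_n)^\kappa>1/M_A^\Psi(h_n^{-\gamma})$ for every $n$. \qed

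\pf{Proof of Theorem~\ref{main}} Assume \eqref{cond} and let $\phi\in\K^\Phi_\beta$. By Proposition~\ref{crit} and Lemma~\ref{diag}, $(\theta_{\phi,\beta})^\kappa$ is $(\Psi,\gamma)$-small. By \eqref{I2} and Lemma~\ref{small}, so is $\theta_{\phi,\gamma}$. Hence $\phi\in\K^\Psi_\gamma$.

Assume that \eqref{cond} fails, and let $\theta$ be given by Lemma~\ref{diag}. If $\gamma\ge\beta$, let $\phi$ be the univalent symbol of Theorem~\ref{real} for $\sigma(h)=h\,\theta(h)^{1/\beta}$. If $\gamma<\beta$, let $\phi$ be the inner function of that theorem for $\sigma(h)=h\,\theta(h)^{1/(\beta-1)}$. In both cases
\[
\theta_{\phi,\beta}\approx\theta\qquad\text{and}\qquad\theta_{\phi,\gamma}\approx\theta^\kappa,
\]
so that $\phi\in\K^\Phi_\beta\setminus\K^\Psi_\gamma$. \qed

\subsection{Modulus of the symbol and dependence on the weight}

Fix $\Psi$. We call a pair $(a,b)$ of positive numbers \emph{admissible} if, for every $A$, there is $B$ such that $[M_A(x^a)]^b\le M_B(x)$ for large $x$. A pair remains admissible when $a$ or $b$ is decreased. Applying the definition twice shows that $(aa',bb')$ is admissible when $(a,b)$ and $(a',b')$ are.

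\begin{theorem}\label{modulus}
Let $\gamma>1$. Condition \eqref{JC} implies the compactness of $C_\phi$ on $\B^\Psi_{\gamma-2}$, for every symbol $\phi$, if and only if
\begin{equation}\label{square}
\forall A\ \exists B:\qquad[M_A(x)]^2\le M_B(x)\quad\text{for $x$ large enough}.
\end{equation}
When \eqref{square} fails, there is an inner counterexample.
\end{theorem}

\pf{Proof} Let $\kappa=(\gamma-1)/\gamma$. Since $1/\kappa>1$, the pair $(1,2)$ is admissible if and only if $(1,1/\kappa)$ is. So \eqref{square} is equivalent to \eqref{cond} for this $\kappa$, with $\Phi=\Psi$ and $\beta=\gamma$.

Suppose that \eqref{square} and \eqref{JC} hold. By Proposition~\ref{crit} and Lemma~\ref{diag}, $(\sigma_\phi(h)/h)^{\gamma-1}$ is $(\Psi,\gamma)$-small. By \eqref{I1}, so is $\theta_{\phi,\gamma}$, and $C_\phi$ is compact.

If \eqref{square} fails, take $\theta$ from Lemma~\ref{diag}, and the inner function $I$ of Theorem~\ref{real} for $\sigma(h)=h\,\theta(h)^{1/\gamma}$. Then $(\sigma_I(h)/h)^\gamma\approx\theta$ and $\theta_{I,\gamma}\approx\theta^\kappa$. Thus $I$ satisfies \eqref{JC} and $C_I$ is not compact. \qed

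\begin{corollary}\label{dicho}
If the pair $(2,2)$ is admissible for $\Psi$, the classes $\K^\Psi_\gamma$, $\gamma>1$, are all equal. Otherwise they are pairwise distinct.
\end{corollary}

\pf{Proof} For $\beta,\gamma>1$, Theorem~\ref{main} says that $\K^\Psi_\beta\subseteq\K^\Psi_\gamma$ if and only if $(\gamma/\beta,1/\kappa(\beta,\gamma))$ is admissible. If $(2,2)$ is admissible, every pair is, and all the classes coincide.

Conversely, let $\K^\Psi_\beta=\K^\Psi_\gamma$ with $1<\gamma<\beta$. Then $\big(\frac\beta\gamma,\frac\gamma\beta\big)$ and $\big(\frac\gamma\beta,\frac{\beta-1}{\gamma-1}\big)$ are admissible. Their product is $(1,b)$ with $b>1$, so $(1,b')$ is admissible for every $b'$. Multiplying by powers of the first pair, we find that every pair is admissible. \qed

\section{Symbols and sets of weights}\label{S5}

\subsection{Orlicz functions with prescribed jumps}

Irregular Orlicz functions close to a power were already used in \cite{H2} to separate compactness on $H^\Psi$ from compactness on $H^p$. We shall use the following family.

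Fix $p>1$, and two sequences such that
\begin{equation}\label{sparse}
1\le L_1\le L_2\le\cdots,\qquad y_1\ge1,\qquad y_{n+1}\ge(n+1)L_ny_n\,.
\end{equation}
Put $c_0=1$, $c_n=L_1\cdots L_n$, $s_0=0$ and $s_n=(y_n/c_{n-1})^{1/p}$. Then $(s_{n+1}/s_n)^p\ge n+1$ for $n\ge1$. Let $w=c_n$ on $[s_n,s_{n+1})$, and
\begin{equation}\label{Psi}
\Psi(s)=\int_0^sp\,t^{p-1}w(t)\,dt\,.
\end{equation}
This is an Orlicz function, and
\begin{equation}\label{Psibounds}
\max\big(s^p,\tfrac12s^pw(s/2)\big)\le\Psi(s)\le s^pw(s)\,.
\end{equation}

\begin{lemma}\label{jumps}
1) One has $R_2(y_n)\ge L_n$ for all $n$.

2) For every $A$, there is $C_A\ge1$ such that $M_A(y_{n+1}/C_A)\le C_AL_n$ for $n$ large enough.

3) An almost increasing function $\theta$ is $(\Psi,\gamma)$-small if and only if, for every $C\ge1$, one has $L_n\,\theta(Cy_n^{-1/\gamma})\to0$.
\end{lemma}

\pf{Proof} 1) We have $\Psi(s_n)\le c_{n-1}s_n^p=y_n$ and $\Psi(2s_n)\ge(2^p-1)c_ns_n^p\ge L_ny_n$.

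2) Choose $N$ such that $s_{j+1}\ge2As_j$ for $j\ge N$, and let $n\ge N$. By \eqref{Psibounds}:
\begin{equation}\label{ratio}
\Psi(s_{n+1}/A)\ge\frac{y_{n+1}}{2A^p}\,,\qquad\frac{\Psi(As)}{\Psi(s)}\le2A^p\,\frac{w(As)}{w(s/2)}\,\cdot
\end{equation}
Let $C_A=4A^pc_N$. If $\Psi(s)\le y_{n+1}/C_A$, then $As<s_{n+1}$. The quotient $w(As)/w(s/2)$ is the product of the $L_j$ such that $s/2<s_j\le As$. These indices $j$ are $\le n$, and at most one of them is $\ge N$. So the product is at most $c_NL_n$, and 2) follows.

3) If $\theta$ is small, so is $h\mapsto\theta(Ch)$. Hence, for every $A$ and for $n$ large, $\theta(Cy_n^{-1/\gamma})\le1/M_{2A}(y_n)\le1/(AL_n)$. Conversely, if $y_n/C_A\le h^{-\gamma}\le y_{n+1}/C_A$ with $n$ large, then 2) gives
\[
\theta(h)\,M_A(h^{-\gamma})\le C\,C_AL_n\,\theta\big(C_A^{1/\gamma}y_n^{-1/\gamma}\big),
\]
and the right-hand side tends to $0$. \qed

\subsection{The symbols which separate two orders}

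\begin{theorem}\label{symbols}
Let $\phi$ be a symbol and $\beta,\gamma\ge1$. There exists an Orlicz function $\Psi$ such that $C_\phi$ is compact on $X^\Psi_\beta$ and not on $X^\Psi_\gamma$ if and only if $\rho_{\phi,\beta}(h)=o(h^\beta)$ and the relation $\rho_{\phi,\gamma}(h^\beta)\preceq\rho_{\phi,\beta}(h^\gamma)$ is false.
\end{theorem}

In particular, $C_\phi$ is compact on some $H^\Psi$ without being compact on $\B^\Psi$ exactly when it is compact on $H^2$ and $\rho_{\phi,2}(h)\not\preceq\rho_{\phi,1}(h^2)$.
\medskip

\pf{Proof} Let $f(h)=\theta_{\phi,\beta}(h^{1/\beta})$ and $g(h)=\theta_{\phi,\gamma}(h^{1/\gamma})$; both are almost increasing. The condition in the statement says that $f(h)\to0$ and $g\not\preceq f$. By Proposition~\ref{crit}, we are looking for $\Psi$ such that $f$ is $(\Psi,1)$-small and $g$ is not. The condition is necessary by Lemma~\ref{small}.

Assume that it holds. Starting from $L_0=y_0=1$, choose inductively $y_n\ge nL_{n-1}y_{n-1}$ such that
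\[
g(1/y_n)>n\,f(n/y_n)\qquad\text{and}\qquad L_{n-1}f(n/y_n)\le1/n\,,
\]
and put $L_n=\max\big(L_{n-1},1/g(1/y_n)\big)$. Then $L_ng(1/y_n)\ge1$ and $L_nf(n/y_n)\le1/n$. Since $n/y_n\to0$ and $f$ is almost increasing, $L_nf(C/y_n)\to0$ for every $C$. By Lemma~\ref{jumps}, the function \eqref{Psi} has the required properties. \qed

\subsection{The set of weights}

Recall that an $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets. For a symbol $\phi$ and an Orlicz function $\Psi$, let
\[
\Gamma(\phi,\Psi)=\{\gamma\ge1\,;\ C_\phi\text{ is compact on }X^\Psi_\gamma\}\,.
\]

\begin{theorem}\label{weights}
1) The set $\Gamma(\phi,\Psi)$ is always an $F_{\sigma\delta}$ set.

2) Let $p>1$ and let $\eta\colon[0,\infty)\to[1,\infty)$ tend to infinity at infinity. There exists a univalent symbol $\phi$ such that, for every $F_{\sigma\delta}$ set $E\subseteq[1,\infty)$, there is an Orlicz function $\Psi$ with
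\[
\Gamma(\phi,\Psi)=E\qquad\text{and}\qquad s^p\le\Psi(s)\le s^p\eta(s)\quad(s\ge0).
\]
\end{theorem}

For instance, $C_\phi$ can be compact on $H^\Psi$ and on no $\B^\Psi_\alpha$ with $\alpha>-1$, or it can be compact on $\B^\Psi_\alpha$ exactly when $\alpha$ is rational. The function $\eta$ cannot be taken bounded, since the spaces would then be the classical ones.

We need a classical fact, related to the Hahn-Sierpi\'nski description of sets of convergence (see \cite{Lip}). We include a proof.

\begin{lemma}\label{hahn}
For every $F_{\sigma\delta}$ set $E\subseteq[1,\infty)$, there are continuous functions $u_k$ on $[1,\infty)$ such that $E=\{\gamma\,;\ u_k(\gamma)\to+\infty\}$.
\end{lemma}

\pf{Proof} Write $E=[1,\infty)\cap\bigcap_{l\ge1}\bigcup_{j\ge1}F_{l,j}$, where the $F_{l,j}\subseteq\R$ are closed, contain $0$, and increase with $j$. Let $g\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[1,2]$ and to $1$ outside $(1/2,4)$. Let $(u_k)$ be an enumeration of the family
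\[
u_{l,j,i}(\gamma)=l+(j+|i|)\,g\big(2^i\,{\rm dist}(\gamma,F_{l,j})\big),\qquad l,j\ge1,\ i\in\mathbb Z\,.
\]
If $\gamma\notin E$, there is $l$ such that all the distances ${\rm dist}(\gamma,F_{l,j})$ are positive, and then $u_{l,j,i}(\gamma)=l$ for infinitely many $(j,i)$. If $\gamma\in E$, then for each $l$ the factor $g(\cdots)$ is equal to $1$ for all but finitely many $(j,i)$. So only finitely many of the numbers $u_{l,j,i}(\gamma)$ lie below any given bound. \qed

\pf{Proof of Theorem~\ref{weights}} 1) By Theorem~\ref{known}, a number $\gamma>1$ belongs to $\Gamma(\phi,\Psi)$ if and only if, for every integer $A\ge1$, there is an integer $N\ge1$ such that
\[
m_\gamma(\{|\phi-\xi|<h\})\;\Psi[A\Psi^{-1}(h^{-\gamma})]\le1\qquad\text{for all }\xi\in\T,\ 0<h\le1/N.
\]
The left-hand side is continuous in $\gamma\in(1,\infty)$. Hence $\Gamma(\phi,\Psi)\setminus\{1\}$ is an $F_{\sigma\delta}$ set, and so is $\Gamma(\phi,\Psi)$.

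2) \emph{The symbol.} Let $(P_n)_{n\ge1}$ enumerate the polynomials with rational coefficients. Starting from $\ell_0=T_0=1$, choose $\ell_n\ge6(n+1)\ell_{n-1}$ such that
\[
|P_n(v)|+|vP_n'(v)|\le\ell_n/2\qquad\text{for }1/2\le v\le n+1\,.
\]
Put $\Lambda_n=\ell_1+\cdots+\ell_n$. Then choose $T_n>\max\big(2\ell_n,2(n+1)T_{n-1}\big)$ so large that
\begin{equation}\label{eta}
\eta(s)\ge\e^{\Lambda_n}\qquad\text{whenever }s^p\ge\e^{T_n-\Lambda_n}.
\end{equation}
The intervals $J_n=[T_n/(n+1),2T_n]$ are disjoint and follow one another. On $J_n$, we set
\[
\lambda(t)=\frac t{T_n}\,\big[\ell_n+P_n(T_n/t)\big]\,.
\]
With $v=T_n/t$, we have $\lambda'(t)=[\ell_n+P_n(v)-vP_n'(v)]/T_n$. Hence $0\le\lambda'\le1$ on $J_n$. Moreover $3\ell_{n-1}\le\lambda\le3\ell_n$ on $J_n$. So $\lambda$ extends to a non-decreasing function on $[0,\infty)$, which tends to infinity.

Let $\phi$ be the univalent symbol of Theorem~\ref{real} for $\sigma(h)=h\,\e^{-\lambda(\log1/h)}$. For every $\gamma\ge1$:
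\begin{equation}\label{thetalambda}
\theta_{\phi,\gamma}(h)\approx\e^{-\gamma\lambda(\log1/h)}.
\end{equation}
For fixed $\gamma\ge1$ and $c\ge0$, both $T_n/\gamma$ and $T_n/\gamma-c$ belong to $J_n$ when $n$ is large. Since $\gamma\lambda(T_n/\gamma)=\ell_n+P_n(\gamma)$, we then have
\begin{equation}\label{key}
P_n(\gamma)-\gamma c\le\gamma\lambda(T_n/\gamma-c)-\ell_n\le P_n(\gamma)\,.
\end{equation}

\emph{The Orlicz function.} Given $E$, take $(u_k)$ from Lemma~\ref{hahn}. By Weierstrass's theorem, there are $n_1<n_2<\cdots$ such that $|P_{n_k}-u_k|\le1$ on $[1,k+1]$. The sequences $L_k=\exp\ell_{n_k}$ and $y_k=\exp T_{n_k}$ satisfy \eqref{sparse}; let $\Psi$ be the corresponding function \eqref{Psi}.

For $k\ge1$ and $s_k\le s<s_{k+1}$, we have $w(s)\le\exp\Lambda_{n_k}$ and $s^p\ge\exp(T_{n_k}-\Lambda_{n_k})$. By \eqref{eta}, $w\le\eta$, and \eqref{Psibounds} gives the bounds on $\Psi$.

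Finally, by Proposition~\ref{crit}, \eqref{thetalambda} and Lemma~\ref{jumps}, one has $\gamma\in\Gamma(\phi,\Psi)$ if and only if
\[
\gamma\lambda(T_{n_k}/\gamma-c)-\ell_{n_k}\longrightarrow+\infty\qquad\text{for every }c\ge0\,.
\]
By \eqref{key}, this means that $u_k(\gamma)\to+\infty$, that is, $\gamma\in E$. \qed

\subsection{Examples}

\noindent{\bf Example 1.} {\it There is an Orlicz function which satisfies \eqref{new}, but neither \eqref{old} nor \eqref{square}. Hence \eqref{old} is not necessary, and \eqref{JC} does not imply compactness on $\B^\Psi$ in general.}
\smallskip

\pf{Proof} Take \eqref{Psi} with $y_n=\exp(3^n)$ and $L_n=n$. If $y_n\le x<y_{n+1}$ with $n$ large, then $x^2\le y_{n+2}/C_A$. By Lemma~\ref{jumps} and \eqref{M},
\[
M_A(x^2)\le C_A(n+1)\le2C_AM_2(x)\le M_{4C_A}(x)\,,
\]
which gives \eqref{new}. Condition \eqref{square} fails, since $[M_2(y_n)]^2\ge n^2$ whereas $M_B(y_n)\le C_Bn$ for large $n$.

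Now fix $B$ and let $s=\Psi^{-1}(\sqrt{y_n})$. For large $n$, \eqref{Psibounds} and \eqref{ratio} give
\[
\Psi(2s_{n-1})\le2^pL_{n-1}y_{n-1}<\sqrt{y_n}<\Psi(s_n/B)\,.
\]
So $w(Bs)=w(s/2)$, and $R_B(\sqrt{y_n})\le2B^p$. Since $R_2(y_n)\ge n$, \eqref{old} fails. \qed

\noindent{\bf Example 2.} {\it There is an Orlicz function such that $\log\Psi(\e^t)$ is convex and \eqref{new} fails. So the phenomenon found in \cite{Berg} also occurs for functions with this strong regularity property.}
\smallskip

\pf{Proof} Let $\Psi$ be continuous, equal to $s$ on $[0,2]$, and proportional to $s^{n!}$ on $[n!,(n+1)!]$ for each $n\ge2$. Both $\Psi$ and $\log\Psi(\e^t)$ are convex. Let $x_n^2=\Psi(n!)$, so that $x_n^2\ge n^{(n-1)!}$ and $M_2(x_n^2)\ge2^{n!}$. For $n\ge\max(2,B^2)$, we have $\Psi(n!/B)\ge x_n^2/B^{(n-1)!}\ge x_n$. Hence $\Psi(s)\le x_n$ implies $Bs\le n!$, and $M_B(x_n)\le B^{(n-1)!}$. But $B^{2(n-1)!}<2^{n!}$ for large $n$. \qed

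\end{document}
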